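\documentclass[a4paper,twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}_{\mathbb{C}}}
\newcommand{\Estr}{E_{\mathrm{str}}}
\newcommand{\estr}{e_{\mathrm{str}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\punct}{\smallsetminus\{\mathbf{0}\}}

\begin{document}

\title{\textbf{On the String-Theoretic $E$-Function}\\
\textbf{of the $\mathbf{A}_{n,\ell}^{(r)}$-Singularities: A Proof by Counting Arcs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of Dais's formulae for the string-theoretic
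$E$-function and Euler number of the hypersurfaces
$x^{n+1}+y_1^{\ell}+\cdots+y_r^{\ell}=0$. The arcs of the hypersurface are
sorted by a single integer, the order of $y$. One substitution reduces each
class to a triangular system of equations, and the $E$-function becomes a
geometric series. No desingularization is constructed, and no zeta function or
Newton polyhedron is used. The computation is the same for all $n\geq\ell-1$.
\end{abstract}

\section{Introduction}

\noindent Batyrev \cite{BAT} attached to every variety with log-terminal
singularities a function $\Estr$, defined through a desingularization. Dais
\cite[Thm.~1.8]{DAIS} evaluated it for two series of
$\mathbf{A}_{n,\ell}^{(r)}$-singularities, and thereby disproved Batyrev's
conjecture on the boundedness of the string-theoretic index. His proof builds a
tower of point blow-ups, which ends differently for the two series, and
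determines all exceptional divisors, their intersections and their
discrepancies. (For $\mathbf{A}$-$\mathbf{D}$-$\mathbf{E}$ singularities this
method is used in \cite{DR} and \cite{SCH}.) Schepers and Veys
\cite[Thm.~4.2]{SV} later treated all canonical Brieskorn singularities. They
identify $\Estr$ with a residue of the Hodge zeta function by inversion of
adjunction, insert the formula for that zeta function in terms of the Newton
polyhedron, and apply inclusion-exclusion over its faces.

In this paper Dais's theorem is derived from one elementary count of power
series solutions (Lemma \ref{COUNT}). We quote two general results. The first
is the change of variables formula for arcs, which takes the place of the
theorem that $\Estr$ is independent of the desingularization. The second is
Griffiths' description of the Hodge numbers of a smooth hypersurface, which
serves only to write out the $E$-polynomials of Fermat hypersurfaces.

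\medskip\noindent\textsf{(a)} \textbf{$E$-polynomials.} For a complex variety
$V$ put
\[
E(V):=\sum_{i,p,p'}(-1)^i\,h^{p,p'}(H^i_c(V,\CC))\,u^pv^{p'},\qquad q:=uv .
\]
This polynomial is additive on partitions into locally closed subsets, so it
extends to constructible sets, and it is multiplicative on products. One has
$E(\CC)=q$, and the value at $u=v=1$ is the Euler number $e(V)$.

\medskip\noindent\textsf{(b)} \textbf{$\Estr$-functions.} Let $X$ be a normal
variety with Gorenstein canonical singularities. Choose a desingularization
$\varphi:\widetilde X\to X$ whose exceptional locus is a simple normal crossing
divisor $\bigcup_{i\in I}D_i$, and write
$K_{\widetilde X}-\varphi^*K_X=\sum\delta_iD_i$. For $J\subseteq I$, let
$D_J^\circ$ be the set of points which lie on $D_i$ exactly for $i\in J$.

\begin{definition}[\cite{BAT}]
The \textbf{string-theoretic $E$-function} and \textbf{Euler number} of $X$ are
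\begin{equation}\label{DEF}
\Estr(X):=\sum_{J\subseteq I}E(D_J^\circ)\prod_{i\in J}
\frac{q-1}{q^{\delta_i+1}-1},\qquad
\estr(X):=\lim_{u,v\to1}\Estr(X).
\end{equation}
\end{definition}

\noindent\textsf{(c)} \textbf{The $\mathbf{A}_{n,\ell}^{(r)}$'s.} Fix integers
$r\geq\ell\geq2$ and $N=n+1\geq\ell$, and set
\[
g(y):=y_1^\ell+\cdots+y_r^\ell,\qquad
X=X_{n,\ell}^{(r)}:=\{(x,y)\in\CC\times\CC^r\mid x^N+g(y)=0\}.
\]
The origin is the only singular point. It is canonical because $1/N+r/\ell>1$
\cite[Prop.~4.3]{REID}. We write $Y_\ell^{(\kappa-1)}\subset\PP^\kappa$ for the
Fermat hypersurface of degree $\ell$, and abbreviate
$Y:=Y_\ell^{(r-2)}=\{g=0\}\subset\PP^{r-1}$.

\medskip\noindent\textsf{(d)} \textbf{Some auxiliary numbers.} Write
$\ell/N=a/b$ in lowest terms, and put
\[
w(j):=\lfloor ja/b\rfloor+j(r-\ell),\qquad \nu:=w(b)=a+b(r-\ell),
\]
so that $w(j+b)=w(j)+\nu$. The non-central Eulerian numbers of \cite{DAIS} are
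\[
\mathfrak S(\kappa,\lambda\mid\alpha,\beta):=\sum_{j=0}^{\lambda}(-1)^j
\binom{\kappa+1}{j}\binom{\alpha(\lambda-j)+\beta}{\kappa}.
\]

\noindent\textsf{(e)} \textbf{Main results.} The count of arcs gives the
following formula, with no divisibility assumption on $n$.

\begin{proposition}\label{CLOSED}
For $X=X_{n,\ell}^{(r)}$,
\begin{equation}\label{CLOSEDF}
\Estr(X)=\frac{1}{1-q^{-\nu}}
\Bigl[E(X\punct)+(q-1)\,E(Y)\sum_{j=1}^{b-1}q^{-w(j)}\Bigr].
\end{equation}
\end{proposition}

\noindent For Dais's two series, the next table defines an integer $m$ and a
variety $Z$, and lists the values of $a$, $b$ and $\nu$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c||c|c|c|c|}
\hline
\textbf{Cases} & m & Z & (a,b) & \nu\\ \hline\hline
\ell\mid n+1 & \frac{n+1}{\ell} & Y_\ell^{(r-1)} & (1,m) & m(r-\ell)+1\\ \hline
\ell\mid n & \frac n\ell+1 & \PP^{r-1} & (\ell,n+1) & (m-1)\ell(r-\ell)+r\\ \hline
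\end{array}
\]
In both cases put
\[
T_i:=\frac1{q^{i(r-\ell)+1}-1}\quad(0\leq i<m),\qquad T_m:=\frac1{q^\nu-1}.
\]

\begin{theorem}[Dais]\label{MAIN}
Suppose that $\ell\mid n+1$ or $\ell\mid n$. Then
\begin{equation}\label{MAINF}
\Estr(X)=E(X\punct)+(q-1)\,E(Z)\,T_m+(q-1)\,E(Y)\,S,
\end{equation}
where $S=0$ if $m=1$, and otherwise
\begin{equation}\label{SF}
S=qT_1+(q-1)\sum_{i=2}^{m-1}T_i-T_m+(q-1)\sum_{i=1}^{m-1}T_iT_{i+1}.
\end{equation}
Here $(q-1)E(\PP^{r-1})=q^r-1$ and, for $\kappa\geq1$,
\begin{equation}\label{FERMAT}
E(Y_\ell^{(\kappa-1)})=\sum_{p=0}^{\kappa-1}u^p\bigl(v^p+(-1)^{\kappa-1}\,
\mathfrak S(\kappa,p+1\mid\ell-1,p)\,v^{\kappa-1-p}\bigr).
\end{equation}
The string-theoretic Euler number is as follows\emph{:}
\[
\renewcommand{\arraystretch}{2.6}
\begin{array}{|c||c|}
\hline
\mathbf{Cases} & \estr(X)\\ \hline\hline
\ell\mid n+1 &
\dfrac{\frac1\ell((1-\ell)^{r+1}-1)+r+1+(m-1)\left[\frac1\ell((1-\ell)^r-1)+r\right]}
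{m(r-\ell)+1}\\ \hline
\ell\mid n &
\dfrac{r+(m-1)\,\ell\left[\frac1\ell((1-\ell)^r-1)+r\right]}
{(m-1)\ell(r-\ell)+r}\\ \hline
\end{array}
\]
\end{theorem}

\begin{remark}\label{REM}
(i) The first table of \cite[Thm.~1.8]{DAIS} (arXiv version) contains
misprints, which are corrected above. A plus sign and a parenthesis are
missing, and the term $-T_m$ of (\ref{SF}) appears as $-(q-1)T_m$. The extra
factor contradicts the table of Euler numbers in the same theorem, which is
correct as printed; see \ref{EX}\,(i).

\smallskip\noindent(ii) Formula (\ref{CLOSEDF}) is a special case of
\cite[Thm.~4.2]{SV}; the contribution of this paper is the proof. The idea of
integrating on the singular variety itself is taken from Denef and Loeser's
treatment of quotient singularities \cite{DL2}. Sorting by orders and lifting
solutions term by term is a standard device for zeta functions
\cite{DH,GUI}, as is the subdivision of a cone used at the end of
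\S\ref{PROOF}. What shortens the argument here is that the order of $y$ alone
determines the order of the Jacobian ideal. The orders of the individual
coordinates never have to be distinguished.
\end{remark}

\section{On arcs and $E$-polynomials of hypersurfaces}

\noindent\textsf{(a)} \textbf{Arcs.} Let $X=\{f=0\}\subset\CC^{r+1}$, with $f$
irreducible, be any normal hypersurface with canonical singularities. An
\textit{arc} of $X$ is a solution $\gamma\in\CC[[t]]^{r+1}$ of $f(\gamma)=0$.
Let $\pi_k(\gamma)$ denote its reduction modulo $t^{k+1}$. The order of a
vector of power series is the least order of its entries. For an integer
$\rho\geq0$ put
\[
\mathcal A_\rho:=\{\text{arcs }\gamma\text{ of }X\mid\ord\nabla f(\gamma)=\rho\}.
\]
Infinite sums are taken in the domain $\mathbb Z[[u^{-1},v^{-1}]][u,v]$, in
which $q$ and all $q^s-1$, $s\geq1$, are invertible.

\begin{theorem}[Denef--Loeser]\label{ARCS}
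The sets $\pi_k(\mathcal A_\rho)$ are constructible, the measure
$\mu(\mathcal A_\rho):=q^{-kr}E(\pi_k(\mathcal A_\rho))$ is independent of $k$
for large $k$, and
\begin{equation}\label{ARCF}
\Estr(X)=\sum_{\rho\geq0}q^{\rho}\,\mu(\mathcal A_\rho).
\end{equation}
\end{theorem}

\noindent This is the change of variables formula of \cite{DL1}, applied to the
Gorenstein measure of \cite[\S3]{DL2}. We recall how it matches (\ref{DEF}). In
the form given in \cite[\S2]{EMY}, where all measures carry an extra factor
$q^{-r}$, the formula says that $q^\rho\mu(\mathcal A_\rho)$ is the integral of
$q^{-\sum\delta_i\ord D_i}$ over the arcs of $\widetilde X$ lying above
$\mathcal A_\rho$. As $\rho$ varies, these exhaust the arcs of $\widetilde X$
up to measure zero. The arcs having order $k_i\geq1$ along $D_i$ for $i\in J$,
and order $0$ along the other $D_i$, have measure
$E(D_J^\circ)\prod_{i\in J}(q-1)q^{-k_i}$. Multiplying by
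$q^{-\sum\delta_ik_i}$ and summing over the $k_i$ and $J$ gives (\ref{DEF}).

\medskip\noindent\textsf{(b)} \textbf{Two ordinary $E$-polynomials.} From now
on $X=X_{n,\ell}^{(r)}$. In \cite[\S2]{DAIS}, $E(X\punct)$ is found from the
mixed Hodge structure of the link. For the two series a substitution is enough.

\begin{lemma}\label{PUNCT}
If $\ell\mid n+1$ or $\ell\mid n$, then $E(X\punct)=(q-1)E(Z)$.
\end{lemma}

\noindent\textsc{Proof}. For $M\geq1$ let $W_M:=\{x^M+g(y)=0\}$. The part of
$W_M$ where $x=0$ does not depend on $M$. The map $(x,y)\mapsto(x,xy)$
identifies the parts of $W_M$ and $W_{M+\ell}$ where $x\neq0$. Hence
$E(W_M\punct)$ depends only on $M$ modulo $\ell$. Now $X=W_N$, while $W_\ell$
is the affine cone over $Y_\ell^{(r-1)}$ and $W_1\cong\CC^r$ is the affine cone
over $\PP^{r-1}$.\hfill$\square$

\begin{lemma}\label{FERMATL}
Formula \emph{(\ref{FERMAT})} holds, and
$e(Y_\ell^{(\kappa-1)})=\frac1\ell((1-\ell)^{\kappa+1}-1)+\kappa+1$.
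\end{lemma}

\noindent\textsc{Proof}. By the Lefschetz hyperplane theorem, the non-primitive
cohomology contributes $\sum_{p<\kappa}q^p$. By Griffiths \cite{GRI}, the
primitive Hodge number $h^{p,\kappa-1-p}_{\mathrm{prim}}$ of a smooth
hypersurface $\{F=0\}\subset\PP^\kappa$ of degree $\ell$ is the dimension of
$\CC[z_0,\dots,z_\kappa]/(\nabla F)$ in degree $d=(p+1)\ell-\kappa-1$. So we
must count the monomials of degree $d$ divisible by no $z_i^{\ell-1}$. The
number of monomials of degree $d$ divisible by $j$ prescribed powers
$z_i^{\ell-1}$ is $\binom{(\ell-1)(p+1-j)+p}{\kappa}$ for $j\leq p+1$, and $0$
for larger $j$. Inclusion-exclusion gives
$\mathfrak S(\kappa,p+1\mid\ell-1,p)$.

Forgetting a coordinate makes $Y_\ell^{(\kappa-1)}$ an $\ell$-sheeted cover of
$\PP^{\kappa-1}$, totally ramified over $Y_\ell^{(\kappa-2)}$ and unramified
elsewhere. Its Euler number $e_\kappa$ therefore satisfies
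$e_\kappa=\ell\kappa+(1-\ell)e_{\kappa-1}$ with $e_0=0$, and the second claim
follows by induction.\hfill$\square$

\section{Arc Counting and Theorem's Proof}\label{PROOF}

\noindent For $j\geq0$, let $\mathcal B_j$ be the set of arcs $(x,y)$ of $X$
with $\ord y=j$. These sets partition the non-zero arcs. The zero arc lies in
no $\mathcal A_\rho$.

\begin{lemma}\label{COUNT}
We have $\mathcal A_{(\ell-1)j}=\mathcal B_j$, all other $\mathcal A_\rho$ are
empty, and
\[
q^{(\ell-1)j}\mu(\mathcal B_j)=q^{-w(j)}\cdot
\begin{cases}
E(X\punct), & \text{if }b\mid j,\\
(q-1)E(Y), & \text{if }b\nmid j.
\end{cases}
\]
\end{lemma}

\noindent\textsc{Proof}. Put $i:=\lceil j\ell/N\rceil$. Since $\ell\leq N$, we
have $i\leq j$. On $\mathcal B_j$ the equation $x^N=-g(y)$ forces
$\ord x\geq i$, whence
\[
\ord x^{N-1}\geq Ni-i\geq(\ell-1)j=\ord\nabla g(y).
\]
This proves the first two assertions.

Substitute $x=t^i\xi$ and $y=t^j\eta$, with $\xi=\sum\xi_st^s\in\CC[[t]]$ and
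$\eta=\sum\eta_st^s\in\CC[[t]]^r$. Then $\mathcal B_j$ is described by
\begin{equation}\label{SMOOTH}
t^{Ni-\ell j}\,\xi^N+g(\eta)=0,\qquad\eta_0\neq0.
\end{equation}
The exponent $Ni-\ell j$ is zero if $b\mid j$ and positive otherwise. So the
constant term of (\ref{SMOOTH}) says that $(\xi_0,\eta_0)$ lies in
\[
V:=\begin{cases}
X\punct, & \text{if }b\mid j,\\
\CC\times\{\eta_0\neq0\mid g(\eta_0)=0\}, & \text{if }b\nmid j.
\end{cases}
\]
For $s\geq1$, the coefficient of $t^s$ gives an equation
\[
\nabla g(\eta_0)\cdot\eta_s=
\text{a polynomial in }\xi_0,\dots,\xi_s,\ \eta_0,\dots,\eta_{s-1}.
\]
Partition $V$ according to the position of the first non-zero entry of
$\nabla g(\eta_0)$. Over each piece, these equations leave $\xi_s$ and $r-1$
entries of $\eta_s$ free. They express the remaining entry of $\eta_s$ as a
regular function of $(\xi_0,\eta_0)$ and of the free coefficients of index at
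most $s$.

For $k\geq j$, the truncation $\pi_k$ records $\xi_0,\dots,\xi_{k-i}$ and
$\eta_0,\dots,\eta_{k-j}$. As $k-j\leq k-i$, the dependent entries it records
involve only recorded coefficients. Thus $\pi_k(\mathcal B_j)$ is piecewise
isomorphic to $V\times\CC^{(k-i)+(r-1)(k-j)}$, and
\[
q^{(\ell-1)j}\mu(\mathcal B_j)=E(V)\,q^{-i-(r-\ell)j}.
\]
If $b\mid j$, then $i+(r-\ell)j=w(j)$. Otherwise $i+(r-\ell)j=w(j)+1$ and
$E(V)=q(q-1)E(Y)$.\hfill$\square$

\bigskip\noindent\textbf{Proof of Proposition \ref{CLOSED}.} By (\ref{ARCF})
and Lemma \ref{COUNT},
\begin{equation}\label{SERIES}
\Estr(X)=E(X\punct)\sum_{j\geq0,\ b\mid j}q^{-w(j)}
+(q-1)E(Y)\sum_{j\geq0,\ b\nmid j}q^{-w(j)}.
\end{equation}
Since $w(j+b)=w(j)+\nu$, each residue class modulo $b$ contributes a geometric
series of ratio $q^{-\nu}$.\hfill$\square$

\bigskip\noindent\textbf{Proof of Theorem \ref{MAIN}.} Insert Lemma \ref{PUNCT}
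into (\ref{CLOSEDF}) and let $u,v\to1$. This gives
\begin{equation}\label{EULER}
\estr(X)=\frac{e(Z)+(b-1)\,e(Y)}{\nu},
\end{equation}
which by Lemma \ref{FERMATL} is the table of Euler numbers.

It remains to rewrite (\ref{SERIES}) in the shape (\ref{MAINF}). The first sum
in (\ref{SERIES}) equals $1+T_m$, so by Lemma \ref{PUNCT} it yields the first
two terms of (\ref{MAINF}). We must show that the second sum is $S$, that is,
$\sum_{j\geq1}q^{-w(j)}=S+T_m$. Give the lattice point $(h,j)\in\mathbb Z^2$
the weight $q^{-h-(r-\ell)j}$. Summing first over $h>ja/b$ shows that
$\sum_{j\geq1}q^{-w(j)}$ is $q-1$ times the total weight of the interior
lattice points of the cone spanned by $(1,0)$ and $(a,b)$. Subdivide this cone
by the vectors
\[
\mathbf p_i:=(1,i)\quad(0\leq i<m),\qquad\mathbf p_m:=(a,b).
\]
In both cases $b-a(m-1)=1$, so $\det(\mathbf p_i,\mathbf p_{i+1})=1$ for all
$i<m$. Hence each interior lattice point is, in exactly one way, either a
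positive integer multiple of some $\mathbf p_i$ with $0<i<m$, or a combination
of two consecutive vectors with positive integer coefficients. The positive
integer multiples of $\mathbf p_i$ have total weight $T_i$. Therefore
\[
\sum_{j\geq1}q^{-w(j)}
=(q-1)\Bigl(\sum_{i=1}^{m-1}T_i+\sum_{i=0}^{m-1}T_iT_{i+1}\Bigr).
\]
As $(q-1)T_0=1$, the right-hand side equals $S+T_m$, both for $m=1$ and for
$m\geq2$.\hfill$\square$

\section{Some examples}

\begin{examples}\label{EX}
\textbf{(i)} For $r=\ell=2$, the variety $Y$ consists of two points and
$E(X\punct)=q^2-1$. For either parity of $n$, (\ref{CLOSEDF}) reduces to
$q^2+nq$, the $E$-polynomial of the minimal resolution of the
$\mathbf A_n$-surface. In particular $\estr(X)=3$ for $n=2$. With the extra
factor described in \ref{REM}\,(i), formula (\ref{MAINF}) would give $4$.

\medskip\noindent\textbf{(ii)} For $r=3$, $\ell=2$ and even $n$, the variety
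$Y$ is a conic, and (\ref{EULER}) reads
\[
\estr(X_{n,2}^{(3)})=\frac{2n+3}{n+3}=2-\frac3{n+3}.
\]
The denominators are unbounded although the dimension is fixed. This is Dais's
counterexample \cite[Rem.~1.9]{DAIS} to Batyrev's conjecture \cite[5.9]{BAT}.
\end{examples}

\end{document}
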